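\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\title[Curve classes via a plane pencil]{Curve Classes on Rationally Connected Varieties via a Pencil of Plane Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use a single pencil of plane curves to give a short proof of Zong's theorem that rational curves generate the one-cycles of a smooth projective rationally connected variety modulo algebraic equivalence.
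\end{abstract}

\maketitle

\section{Introduction}

The subject of this note goes back to a question of Koll\'ar \cite{Kol10} and Voisin \cite{Voi13}.

\begin{question}\label{question}
Let $X$ be a smooth projective rationally connected complex variety of dimension $n$. Do the classes of rational curves generate the group of integral Hodge classes of degree $2n-2$?
\end{question}

There are two things to prove:
\begin{itemize}
\item that the classes of all curves generate this group;
\item that the rational curves generate as much as all curves do.
\end{itemize}
Voisin \cite{Voi06} proved the first for threefolds. Zong \cite{Zong} proved the second in every dimension, in the following stronger form.

\begin{theorem}\label{main}
On a smooth projective rationally connected variety $X$ over $\CC$, every curve is algebraically equivalent to a $\ZZ$-linear combination of rational curves.
\end{theorem}

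Tian and Zong \cite{TZ} extended this to rational equivalence, and to separably rationally connected varieties in any characteristic. Recent preprints of Hu and Wu \cite{HW} and of Tian and Xu \cite{TX} answer Question \ref{question} in full and identify algebraic with homological equivalence for one-cycles. Those arguments are much longer, and the identification in \cite{HW} uses the theorem of Tian and Zong.

Zong's proof applies the main construction of Graber, Harris and Starr \cite{GHS} to $X\times\PP^1$. The simplest earlier proof that we know is a variant suggested by Koll\'ar and carried out in \cite[\S5]{TZ}. Both rest on three things: the smoothing of combs with a handle of arbitrary genus, which makes the curve unobstructed; the proper moduli space of stable maps, with its stabilization morphism; and the irreducibility of the Hurwitz scheme or of $\overline{\mathcal M}_g$. The proof given here needs none of the three. Its only input on $X$ is the basic fact that two points lie on a very free rational curve. (That fact is proved by smoothing curves of genus zero, and it underlies the earlier proofs too.) The remaining tools are the scheme of morphisms and textbook facts on curves and surfaces.

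Here is the idea. Let $f\colon C\to X$ be the normalization of the given curve. Take a plane model of $C$ with many nodes, and join it by a pencil to a union of lines. After blowing up the nodes, the fibre containing $C$ is $C+2E$, where $E$ is the sum of their exceptional curves. Map the components of $E$ to double covers of very free curves. Because $E$ is \emph{double} in the fibre, the conormal bundle of the reduced fibre $C+E$ has large degree on $C$. So we can thicken $C+E$ by adding $C,E,E,C,E,E,\dots$ in turn, and at each step the obstruction to extending the map vanishes for degree reasons. The map therefore moves with the pencil, and we follow it to the union of lines.

The plan of adding rational curves and then degenerating the source is Zong's. The use of the components of a fibre to transfer positivity from very free curves to $C$ is modelled on \cite[Lemma II.7.10.1]{Kol96}. Koll\'ar and Tian \cite[\S2]{KT} also move a nodal projection of a curve in a linear system and insert rational curves at the nodes, after a ramified double cover of the base. What we add is the observation that, if one keeps the nonreduced fibre, these rational curves already remove every obstruction (Proposition \ref{formal}).

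\section{Preliminaries}

We work over $\CC$. An effective divisor on a smooth surface is regarded as a closed subscheme. Algebraic equivalence, written $\sim$, is as in \cite[\S10.3]{Ful}. In particular, if $W\to T$ is a flat proper family of curves over a smooth connected curve and $F\colon W\to X$ is a morphism, then the cycles $F_*[W_t]$, $t\in T$, are all algebraically equivalent.

\begin{definition}
A smooth projective variety $X$ is \emph{rationally connected} if two general points of $X$ lie on a rational curve. A morphism $r\colon\PP^1\to X$ is \emph{very free} if $r^*T_X\cong\bigoplus_j\OO(a_j)$ with all $a_j\ge1$.
\end{definition}

\begin{theorem}[\cite{KMM}; see {\cite[Theorem IV.3.9]{Kol96}}]\label{twopoints}
Any two points, distinct or not, of a smooth projective rationally connected variety lie in the image of a very free morphism.
\end{theorem}

We also use three standard facts that have nothing to do with rational connectedness.
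\begin{itemize}
\item[(a)] A general projection to $\PP^2$ maps a smooth projective curve of degree $d$ and genus $\gamma$ birationally onto a curve of degree $d$ whose only singularities are $\binom{d-1}{2}-\gamma$ nodes \cite[\S IV.3]{Har}.
\item[(b)] Let $S\to\PP^1$ be flat and projective, and let $X$ be projective. There is a scheme $\Hom_{\PP^1}(S,X\times\PP^1)$, locally of finite type over $\PP^1$, whose points with values in a $\PP^1$-scheme $T$ are the morphisms $S\times_{\PP^1}T\to X$ \cite[Theorem I.1.10]{Kol96}.
\item[(c)] The surface singularity $xy=s^e$ is resolved by a chain of smooth rational curves. A rational map from a smooth surface to a projective variety becomes a morphism after finitely many blow-ups of points lying over its points of indeterminacy. See \cite[\S\S9.2, 10.3]{Liu}.
\end{itemize}

The last tool is the usual infinitesimal lifting property, in the following form.

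\begin{lemma}\label{lift}
Let $B\le A$ be effective divisors on a smooth surface $S$, and let $g\colon A\to X$ be a morphism to a smooth variety. If
\[
H^1\bigl(B,(g|_B)^*T_X\otimes\OO_B(-A)\bigr)=0,
\]
then $g$ extends to a morphism $A+B\to X$.
\end{lemma}

\begin{proof}
The ideal of $A$ in $A+B$ is $\OO_S(-A)/\OO_S(-A-B)=\OO_B(-A)$. Its square is zero because $2A\ge A+B$. Since $X$ is smooth, $g$ extends locally, and the local extensions form a torsor under
$\mathcal{H}om(g^*\Omega_X,\OO_B(-A))=(g|_B)^*T_X\otimes\OO_B(-A)$.
The vanishing of $H^1$ gives this torsor a global section.
\end{proof}

\section{Proof of the Main Theorem}

Let $X$ be as in Theorem \ref{main}, and let $f\colon C\to X$ be a morphism from a smooth connected projective curve of genus $\gamma$. We first construct the pencil.

Embed $C$ by a line bundle of large degree $d$. By (a), $C$ is the normalization of a plane curve $\Gamma$ of degree $d$ with $\delta=\binom{d-1}{2}-\gamma$ nodes. We take $d$ so large that $\delta>0$ and
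\begin{equation}\label{vanishing}
H^1(C,f^*T_X\otimes M)=0\quad\text{for every line bundle $M$ of degree $2\delta$.}
\end{equation}
This is possible: fix a filtration of $f^*T_X$ whose quotients $N_j$ are line bundles, and require $\deg N_j+2\delta>2\gamma-2$ for all $j$.

Let $\Lambda$ be a union of $d$ general lines. It is a nodal curve, and it meets $\Gamma$ transversally in $d^2$ points that are smooth on both curves. Let $S$ be the blow-up of $\PP^2$ at these $d^2$ points and at the $\delta$ nodes of $\Gamma$. We identify the strict transforms of $\Gamma$ and $\Lambda$ with $C$ and $\Lambda$. Let $E_1,\dots,E_\delta$ be the exceptional curves over the nodes of $\Gamma$, and put $E=\sum E_i$. The $E_i$ are disjoint, and each meets $C$ transversally in two points $p_i,q_i$. The pencil spanned by $\Gamma$ and $\Lambda$ defines a flat morphism $\pi\colon S\to\PP^1$ with
\[
D:=\pi^*(0)=C+2E,\qquad \pi^*(\infty)=\Lambda .
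\]
Since $D$ is a fibre, $D\cdot C=D\cdot E_i=0$, and we have
\begin{equation}\label{numbers}
E\cdot E_i=-1,\qquad C\cdot E_i=2,\qquad C\cdot E=2\delta,\qquad C^2=-4\delta .
\end{equation}

\begin{proposition}\label{formal}
Put $A_n=C+E+nD$ for $n\ge0$. There are morphisms $g_n\colon A_n\to X$ such that $g_0|_C=f$ and $g_{n+1}|_{A_n}=g_n$.
\end{proposition}

\begin{proof}
By Theorem \ref{twopoints}, there are very free morphisms $r_i\colon\PP^1\to X$ and points $u_i,v_i\in\PP^1$ with $r_i(u_i)=f(p_i)$ and $r_i(v_i)=f(q_i)$. Choose a map $E_i\to\PP^1$ of degree two that sends $p_i$ to $u_i$ and $q_i$ to $v_i$. (In suitable coordinates, take $z^2$ if $u_i\ne v_i$, and $z+z^{-1}$ if $u_i=v_i$.) The composites $E_i\to X$ glue with $f$ to a morphism $g_0$ on the nodal curve $A_0=C+E$, and
\begin{equation}\label{positive}
g_0^*T_X|_{E_i}\ \text{is a sum of line bundles of degree at least $2$.}
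\end{equation}

Given $g_n$, we pass from $A_n$ to $A_{n+1}=A_n+C+E+E$ by applying Lemma \ref{lift} three times. By \eqref{numbers}, the degrees involved do not depend on $n$ and are as follows.
\[
\begin{array}{l|c|l}
\quad A & B & \text{degree of $\OO_B(-A)$ on each component of $B$}\\ \hline
A_n & C & -(C+E)\cdot C=2\delta\\
A_n+C & E & -(2C+E)\cdot E_i=-3\\
A_n+C+E & E & -(2C+2E)\cdot E_i=-2
\end{array}
\]
In every row $B\le A_0\le A$, so the map to be extended restricts to $g_0|_B$ on $B$. In the first row, the group $H^1$ of Lemma \ref{lift} vanishes by \eqref{vanishing}. In the other two it vanishes by \eqref{positive}, since $H^1(\PP^1,\OO(a))=0$ for $a\ge-1$.
\end{proof}

The next step turns this formal family into an algebraic one. Let $t$ be the coordinate on $\mathbb A^1=\PP^1\setminus\{\infty\}$.

\begin{lemma}\label{algebraic}
There are a smooth connected curve $U$, a nonconstant morphism $U\to\mathbb A^1$, a point $o\in U$ over $0$, and a morphism $F\colon S\times_{\PP^1}U\to X$ that restricts to $f$ on the component $C$ of the fibre $D$ over $o$.
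\end{lemma}

\begin{proof}
Let $H=\Hom_{\PP^1}(S,X\times\PP^1)$ be the scheme in (b). We have
\[
S\times_{\PP^1}\Spec\CC[t]/(t^n)=nD\subset A_n .
\]
So the $g_n|_{nD}$ define compatible $\PP^1$-morphisms $\Spec\CC[t]/(t^n)\to H$, all supported at the point $h=[g_1|_D]$. Let $\Spec R$ be an affine neighbourhood of $h$ lying over $\mathbb A^1$. In the limit we get a homomorphism of $\CC[t]$-algebras $R\to\CC[[t]]$. Its kernel is a prime ideal that lies in the ideal of $h$ and meets $\CC[t]$ only in $0$. It therefore defines an irreducible variety through $h$ on which $t$ is nonconstant. In this variety choose an irreducible curve through $h$ on which $t$ is nonconstant. Let $U$ be its normalization, $o$ a point over $h$, and $F$ the morphism given by $U\to H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It is enough to treat an integral curve $Z\subset X$. Apply the above to its normalization $f\colon C\to X$. The smooth completion of $U$ maps onto $\PP^1$, so it has a point $b$ over $\infty$. Let $T$ be its open subset $U\cup\{b\}$.

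The fibre of $S\times_{\PP^1}T\to T$ over $b$ is the union of lines $\Lambda$. Along this fibre the surface is smooth, except possibly at the nodes of $\Lambda$. There it has the formal equation $xy=s^e$, where $s$ is a local parameter at $b$ and $e$ is the ramification index of $T\to\PP^1$ at $b$. Using (c), resolve these singularities and then the indeterminacy of $F$. Both operations change only the fibre over $b$, and add only rational curves to it. We obtain a flat proper family of curves $W\to T$ and a morphism $F\colon W\to X$, where $W_o=C+2E$ and every component of $W_b$ is rational. Hence
\[
[Z]+2\sum_{i=1}^{\delta}F_*[E_i]\;=\;F_*[W_o]\;\sim\;F_*[W_b].
\]
The image of a rational curve is a rational curve or a point. Thus $F_*[W_b]$ and the $F_*[E_i]$ are sums of rational curves, and the theorem follows.
\end{proof}

\begin{remark}
Theorem \ref{twopoints} holds for smooth projective separably rationally connected varieties over any algebraically closed field \cite[Theorem IV.3.9]{Kol96}. No other step depends on the ground field, so the same proof applies to these varieties.
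\end{remark}

\begin{remark}
Algebraic equivalence in Theorem \ref{main} can be improved to rational equivalence by a divisibility argument of Voisin, for which see \cite[\S3]{TZ}.
\end{remark}

\end{document}
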